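\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\br}{\bar\rho}
\newcommand{\bp}{\bar\phi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
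\newtheorem{rmk}[theorem]{Remark}

\title{Stability and Instability of Patterns with Vacuum in a Quasilinear
Hyperbolic-Parabolic Model of Vasculogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady states with vacuum of the hyperbolic-parabolic model of
vasculogenesis as solutions of a free boundary problem, in every dimension, for
every adiabatic exponent $\gamma>1$ and without symmetry. If the second variation
of the free energy is positive modulo translations, small compatible perturbations
generate global classical solutions, which converge exponentially, together with
their vacuum boundaries, to a translate of the steady state. If it has a negative
direction, the steady state is nonlinearly unstable. We apply this criterion to
the main patterns of the model. Radial aggregates of any mass are stable for
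$\gamma\ge2$. For $\gamma=2$ there are connected hexagonal networks which are
stable under perturbations with the same periods. Every connected periodic pattern
with a physical vacuum boundary is unstable under perturbations with sufficiently
long periods.
\end{abstract}

\section{Introduction}

This paper concerns the patterns produced by the model of vasculogenesis of Gamba
et al.\ \cite{Gamba,Serini},
\begin{equation}\label{model}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=-\alpha\rho u+\mu\rho\nabla\phi,\\[1mm]
\partial_t\phi=D\Delta\phi+a\rho-b\phi .
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$ of endothelial cells, and
the concentration $\phi$ of the chemoattractant which they secrete. The constants
$\alpha,\mu,D,a,b$ are positive, and $P$ is a positive multiple of $\rho^\gamma$,
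$\gamma>1$. The model was designed to describe cords and networks of cells
separated by empty regions. A basic question is therefore which steady states
containing vacuum are stable.

The stability theory of \eqref{model} has been developed away from vacuum. After
the linear analysis of Kowalczyk et al.\ \cite{KGP}, Di Russo and Sepe \cite{DS}
proved global existence and decay near small positive constant states. Liu, Peng
and Wang \cite{LPW} and Crin-Barat, He and Shou \cite{CHS} replaced smallness of
the constant by a condition on the pressure, and Chen, Wang and Wu \cite{CWW}
proved instability when this condition is reversed. Hong et al.\ \cite{HPWZ}
treated weak boundary layers with positive density on the half line. Steady states
with vacuum were constructed in \cite{BCR,CCWWZ,HHYZ} and explored numerically in
\cite{NRT}. To our knowledge, none of them was known to be asymptotically stable
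for \eqref{model}, even in one dimension.

The obstruction is that $\rho^{\gamma-1}$ vanishes linearly at the edge of such a
state. This is the physical vacuum singularity, at which the theory of symmetric
hyperbolic systems breaks down. For the Euler equations the local theory is due to
Coutand and Shkoller \cite{CS}, Jang and Masmoudi \cite{JM}, and Ifrim and Tataru
\cite{IT}. Global inviscid solutions are known mainly near expanding flows, see for
instance \cite{LZ,HJ}. The result closest to ours is that of Zeng \cite{Zeng}, for
a damped gas at rest in a prescribed gravitational field. There the velocity decays
for $n\le3$, and the density and the boundary are shown to converge for $n=1$. For
self-consistent forces, asymptotic stability has been proved for viscous flows
which are radial \cite{LXZ} or one-dimensional \cite{CDWZ}. For inviscid flows,
Lyapunov stability of energy minimizers is studied in \cite{CCCY}, where the
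solutions are constructed in radial symmetry.

Here we consider an arbitrary steady state of \eqref{model} with a physical vacuum
boundary, compactly supported or periodic. We show that a scalar quadratic form
$\cQ$, defined in \eqref{Qdef}, decides its nonlinear stability. If $\cQ$ is
positive modulo translations, small perturbations, which may carry vorticity,
generate global classical solutions (Theorem \ref{global}). The density, the
chemoattractant and the free boundary converge exponentially to a translate of the
steady state (Theorem \ref{conv}). If $\cQ$ takes a negative value, there are
arbitrarily small perturbations which leave a fixed neighborhood of all translates
(Theorem \ref{inst}).

We then determine the sign of $\cQ$ in the main cases. Radial aggregates are stable
for $\gamma\ge2$, whatever their mass (Theorem \ref{radial}). For $\gamma=n=2$ we
construct connected networks which are stable on their period cell (Theorem
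\ref{hex}). On the other hand, every periodic network and every straight cord is
unstable on a sufficiently large cell (Theorem \ref{long}).

The perturbations are required to preserve mass and to satisfy compatibility
conditions at the vacuum boundary. These conditions hold, for example, for all
smooth perturbations vanishing near that boundary. We do not treat the borderline
case in which $\cQ\ge0$ has a kernel larger than the translations.

Let us describe the approach. In general the steady state is not smooth up to its
boundary, and no spatial vector field commutes with the linearized equations. For
this reason we differentiate only in time. Cauchy's vorticity formula turns the
momentum equation into a degenerate system of elastic waves for the Lagrangian
velocity. Energy estimates control many time derivatives of this velocity, and a
single Schauder estimate then gives all the spatial regularity that the
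nonlinearity needs. The chemotactic force is of lower order because of a
cancellation in its kernel. The neutral modes, which come from translations and
from the relabeling of cells, are controlled by the balance of momentum and by
Kelvin's theorem. No local existence theorem is available for this free boundary
problem, so we construct the solutions directly, from a regularization which is an
ordinary differential equation with memory in a Banach space.

Several ingredients have earlier sources. The weighted Lagrangian framework, the
use of the vorticity equation, and the combination of time derivatives with
elliptic estimates come from \cite{CS,JM}. The difference structure of the
Newtonian kernel was used in \cite{HJ}. The control of high norms by low ones is a
damping estimate in the sense of \cite{MZ}. The proof of instability follows the
scheme of Guo and Strauss \cite{GS}, with a variational growth rate as in
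\cite{GT}.

The modeling background is recalled in Section 2. Section 3 contains the
formulation of the problem and the stationary estimates. Global existence is proved
in Section 4. Section 5 deals with convergence, instability and the applications.

\section{Modeling Background}

Endothelial cells seeded on a gel migrate towards one another and, above a critical
density, join into a network of cords surrounding empty lacunae
\cite{Gamba,Serini}. In \eqref{model} inertia represents the persistence of their
motion, $-\alpha\rho u$ the friction with the gel, and $P$ their resistance to
crowding. The lacunae are vacuum regions, and their boundaries move with the cells.

By rescaling $t,x,\rho,u,\phi$ we may assume $D=b=\mu=1$ and
$P=\frac{\gamma-1}{\gamma}\rho^\gamma$. We set $\kappa=1/(\gamma-1)$ and work on
$\M=\R^n/\Lambda$, where $n\ge1$ and $\Lambda$ is a discrete subgroup of $\R^n$.
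This covers the whole space, cylinders and tori. With $\Omega(t)=\{\rho(t)>0\}$,
the problem is
\begin{equation}\label{FB}
\left\{\begin{array}{ll}
\rho_t+\dv(\rho u)=0,\qquad u_t+u\cdot\nabla u+\nabla\rho^{1/\kappa}+\alpha u=\nabla\phi&\text{in }\Omega(t),\\[1mm]
\rho=0,\qquad \partial\Omega(t)\text{ moves with velocity }u&\text{on }\partial\Omega(t),\\[1mm]
\phi_t=\Delta\phi-\phi+a\rho&\text{in }\M .
\end{array}\right.
\end{equation}
Classical solutions satisfy
\begin{equation}\label{energy}
\frac{d}{dt}\Big[\int\Big(\frac{\rho|u|^2}{2}+\frac{\rho^\gamma}{\gamma}-\rho\phi\Big)
+\frac{\|\phi\|_{H^1}^2}{2a}\Big]=-\alpha\int\rho|u|^2-\frac1a\|\phi_t\|_{L^2}^2 .
\end{equation}
The minimum of the bracket with respect to $u$ and $\phi$ is the free energy
\[
\cE(\rho)=\frac1\gamma\int\rho^\gamma-\frac a2\int\rho\,G\rho,\qquad G=(1-\Delta)^{-1}.
\]
The patterns studied below are critical points of $\cE$ at fixed mass.

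\section{System Properties}

\subsection{Steady States and the Stability Condition}

\begin{defn}
A steady state with physical vacuum is a continuous $\br\ge0$, with
$\bp=aG\br$, such that $\Omega=\{\br>0\}$ is relatively compact in $\M$ with
nonempty $C^2$ boundary, $w:=\br^{1/\kappa}$ satisfies $\nabla w=\nabla\bp$ in
$\Omega$, and $\nabla\bp\ne0$ on $\partial\Omega$.
\end{defn}

We fix such a state. By elliptic regularity $\bp\in C^2(\M)$, and $\bp$ is smooth
off $\partial\Omega$. Moreover $w\in C^2(\overline\Omega)$ is comparable to
$\dist(\cdot,\partial\Omega)$. We identify functions on $\M$ with periodic
functions, and write $\widetilde\Omega\subset\R^n$ for the lift of $\Omega$.

Let $V=a\kappa w^{\kappa-1}$ in $\Omega$ and $V=0$ elsewhere. Let $\psi_\Omega$ be
equal, on each component of $\Omega$, to the mean of $\psi$ for the weight $V$. We
define
\begin{equation}\label{Qdef}
\cQ(\psi)=\|\psi\|_{H^1(\M)}^2-\int_\Omega V(\psi-\psi_\Omega)^2,\qquad \psi\in H^1(\M).
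\end{equation}
Up to a factor, this is the second variation of the energy after minimization over
the variations of $\rho$ which preserve the mass of each component. Since
\begin{equation}\label{trans}
(1-\Delta)\partial_j\bp=a\partial_j\br=V\partial_j\bp,
\end{equation}
the functions $\partial_j\bp$ are in the kernel of the bilinear form of $\cQ$. Our
stability condition is
\begin{description}
\item[(S)] $\cQ\ge0$, and $\cQ(\psi)=0$ only if $\psi=\xi\cdot\nabla\bp$ for some $\xi\in\R^n$.
\end{description}

\subsection{Weighted Spaces}

We write $\|f\|_k^2=\int_\Omega w^k|f|^2$ and denote the corresponding space by
$L^2_k$. The norm and the scalar product of $L^2_\kappa$ are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$. H\"older norms are taken on $\overline\Omega$. For
vector fields, $(\nabla v)_{ik}=\partial_kv_i$ and $\curl v=\nabla v-\nabla v^T$.
We use the spaces with norms
\[
\|v\|_\cH^2=\|v\|^2+\|\nabla v\|_{\kappa+1}^2,\qquad
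\|\Sigma\|_\cA=\|\Sigma\|_{C^{1/2}}+\|\nabla\Sigma\|_{\kappa+2},\qquad
\|v\|_\cX=\|v\|_{C^0}+\|\nabla v\|_\cA .
\]
The space $\cA$ is an algebra, stable under composition with smooth functions.
Since $\kappa>0$, Hardy's inequality $\|v\|_{\kappa-1}\le C\|v\|_\cH$ holds and
$C_c^\infty(\Omega)$ is dense in $\cH$ \cite{Kufner}. The maps $\cH\to L^2_\kappa$
and $H^1(\M)\to L^2_{\kappa-1}$ are compact. For matrix fields we set
\[
(\Div\Sigma)_i=w^{-\kappa}\partial_k(w^{\kappa+1}\Sigma_{ik}).
\]
Then $\|\Div\Sigma\|\le C\|\Sigma\|_\cA$ and
$\langle\Div\Sigma,v\rangle=-\int w^{\kappa+1}\Sigma:\nabla v$ for $v\in\cH$.
Throughout, $N$ is a fixed integer with $N>2n+2\kappa+7$.

\begin{lemma}\label{calc}
\emph{(i)} For $f\in\cH$, possibly with values in a Hilbert space, and $h\in\R^n$,
\[
\int_\Omega\br(y)\br(y+h)|f(y+h)-f(y)|^2dy\le C|h|\,\|f\|_\cH^2 .
\]
\emph{(ii)} For every time interval $I$ of length one and every $\beta>0$,
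\[
\|v\|_{C^2(I;C^1)}\le\beta\sup_I\|v\|_\cX+C_\beta\|v\|_{H^N(I;L^2_\kappa)} .
\]
\end{lemma}

\begin{proof}
(i) If $\dist(y,\partial\Omega)\ge2|h|$, then on the segment $[y,y+h]$ the weight
$w$ is comparable to $w(y)$ and at least $c|h|$. These points contribute at most
$C|h|^2\int_{w\ge c|h|}w^\kappa|\nabla f|^2\le C|h|\|\nabla f\|_{\kappa+1}^2$. The
others contribute at most
$C\int_{w\le C|h|}w^\kappa|f|^2\le C|h|\|f\|_{\kappa-1}^2$.

(ii) Let $X$ be a smooth vector field pointing strictly into $\Omega$ on
$\partial\Omega$. For $j\ge j_0$, let $J_jf(y)$ be the mollification of $f$ at
scale $c2^{-j}$, evaluated at $y+2^{-j}X(y)$. Then
$\|J_jf-f\|_{C^1}\le C2^{-j/2}\|f\|_\cX$ and $\|J_jf\|_{C^1}\le C2^{jp}\|f\|$, with
$p=1+(n+\kappa)/2$. Write $v=\sum v_j$, where $v_{j_0}=J_{j_0}v$ and
$v_j=(J_j-J_{j-1})v$ for $j>j_0$. With $A=\sup_I\|v\|_\cX$ and
$B=\|v\|_{H^N(I;L^2_\kappa)}$ we have
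\[
\|v_j\|_{C^0(I;C^1)}\le C2^{-j/2}A,\qquad\|v_j\|_{C^{N-1}(I;C^1)}\le C2^{jp}B .
\]
The Landau--Kolmogorov inequality gives
$\|v_j\|_{C^2(I;C^1)}\le C2^{j(p\tau-(1-\tau)/2)}A^{1-\tau}B^\tau$, with
$\tau=2/(N-1)$. The exponent is negative by the choice of $N$. We sum over $j$ and
apply Young's inequality.
\end{proof}

\subsection{The Lagrangian Formulation}

We look for a flow $\eta(t,y)=y+\theta(t,y)$, $y\in\Omega$, and set
\[
v=\theta_t,\qquad F=\nabla\eta,\qquad J=\det F,\qquad
q=\frac{J^{-1/\kappa}}{\kappa+1},\qquad M=\nabla v\,F^{-1}.
\]
If $\|\theta\|_{C^1}$ is small, $\eta(t)$ is a diffeomorphism onto its image
$\Omega(t)$. Then $\rho\circ\eta=\br/J$ and $u\circ\eta=v$ satisfy the continuity
equation and the boundary conditions.

The displacement $\theta$ will also be defined for negative times, with $\theta=0$
for $t\le-1$. Let $\Gamma(s,x)=e^{-s}(4\pi s)^{-n/2}e^{-|x|^2/4s}$. The solution of
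the parabolic equation can be written for $t\ge0$ as
\begin{equation}\label{phi}
\phi(t,x)=\chi(t,x)+a\int_0^\infty\!\!\int_{\widetilde\Omega}\Gamma\big(s,x-\eta(t-s,y')\big)\br(y')\,dy'ds,
\qquad\chi(t)=\Gamma(t)*\chi_0,
\end{equation}
where $\chi_0$ is determined by $\phi(0)$. By Piola's identity,
$F^{-T}\nabla(wJ^{-1/\kappa})=\Div(qF^{-T})$. Hence \eqref{FB} reduces to $R=0$,
where
\begin{equation}\label{R}
R:=v_t+\alpha v+\Div(qF^{-T})-\cF,\qquad\cF:=(\nabla\phi)\circ\eta .
\end{equation}
By a \emph{solution} we mean a flow of diffeomorphisms with $R=0$ for $t\ge0$, such
that $\theta,v,v_t$ are locally bounded in time with values in $\cX$.

\begin{defn}\label{adm}
Fix $\vartheta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Given $\theta_j\in\cX$
and $\chi_0\in H^{2N+n+5}(\M)$, let
$\theta^0=\vartheta(t)\sum_{j=0}^{N+2}\theta_jt^j/j!$, and let
$v^0,\rho^0,u^0,\phi^0,R^0$ be associated with $(\theta^0,\chi_0)$ as above. If
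\begin{equation}\label{compat}
\partial_t^jR^0(0)=0\qquad\text{for }0\le j\le N,
\end{equation}
we call $(\rho_0,u_0,\phi_0)=(\rho^0,u^0,\phi^0)(0)$ admissible data of size
$E_0=\sum_j\|\theta_j\|_\cX+\|\chi_0\|_{H^{2N+n+5}}$.
\end{defn}

Conditions \eqref{compat} are compatibility conditions in their usual form: the
data are the trace of an approximate solution. From now on $\theta=\theta^0$ for
$t\le0$. The next lemma gives an explicit class of admissible data.

\begin{lemma}\label{data}
Let $\rho_0-\br$, $u_0$ \emph{(}on $\Omega$\emph{)} and $\phi_0-\bp$ \emph{(}on
$\M$\emph{)} be smooth and vanish in a fixed neighborhood of $\partial\Omega$.
Assume that $\rho_0-\br$ has zero integral on each component of $\Omega$. For $k$
large, if these perturbations have a small norm $\sigma$ in $H^k$, the data are
admissible with $E_0\le C\sigma$.
\end{lemma}

\begin{proof}
Following Moser \cite{Moser}, solve $\dv X=\br-\rho_0$ with $X$ compactly supported
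in $\Omega$. Let $y+\theta_0$ be the time-one flow of
$X/((1-\tau)\br+\tau\rho_0)$; it carries $\br$ to $\rho_0$. The equations
\eqref{FB} determine formal time derivatives of $(\rho,u,\phi)$ at $t=0$, which
vanish near $\partial\Omega$. The equation $\theta_t=u(t,y+\theta)$ then determines
$\theta_j\in C_c^\infty(\Omega)$, of size $O(\sigma)$. Thus $\rho^0-\br$ is smooth,
compactly supported in $\Omega$ and $O(\sigma)$. Consequently
\[
\chi_0:=\phi_0-\bp-a\int_0^\infty\Gamma(s)*(\rho^0(-s)-\br)\,ds
\]
is $O(\sigma)$ in $H^{2N+n+5}$. The time derivatives of $\rho^0$ and $\phi^0$ at
$t=0$ agree with the formal ones up to order $N+2$, which gives \eqref{compat}.
\end{proof}

\begin{rmk}
Suppose that $\kappa$ is an integer, as for $\gamma=2$, and that $\Omega$ and $w$
are smooth. Then $\theta_0$, $u_0$ and $\phi_0|_{\Omega(0)}$ can be arbitrary small
smooth perturbations, so that the initial boundary has an arbitrary shape. Indeed,
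the formal derivatives $\theta_j$ are smooth on $\overline\Omega$. The integral in
\eqref{phi} solves a transmission problem with piecewise smooth source, so it is
smooth on $\overline{\Omega(t)}$. Thus $\chi_0$ is determined and smooth on
$\overline{\Omega(0)}$, and any small smooth extension defines $\phi_0$ outside.
This fact is not used below.
\end{rmk}

We shall use two identities, valid for any flow. The first is Weber's form of
Kelvin's theorem,
\begin{equation}\label{weber}
(\partial_t+\alpha)(F^Tv)=F^TR+\nabla\big(\tfrac12|v|^2+\phi\circ\eta-wJ^{-1/\kappa}\big).
\end{equation}
Let $W=\curl(F^Tv)=F^T(M-M^T)F$ and $W_0=W(0)$. The defect in Cauchy's vorticity
formula is $K=M-M^T-e^{-\alpha t}F^{-T}W_0F^{-1}$. By \eqref{weber},
\begin{equation}\label{Keq}
(\partial_t+\alpha)(F^TKF)=\curl(F^TR),\qquad K(0)=0 .
\end{equation}
In particular $K=0$ for a solution. The second identity follows by differentiation:
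\begin{equation}\label{stress}
-\partial_t(qF^{-T})=\CC(F)\nabla v-qKF^{-T}-\cW,
\end{equation}
where
\[
\CC(F)\nabla v=q\big(M+\kappa^{-1}(\tr M)I\big)F^{-T},\qquad
\cW=e^{-\alpha t}qF^{-T}W_0F^{-1}F^{-T}.
\]
The tensor $\CC(F)$ is symmetric, and
$\CC(F)\nabla v:\nabla v=q(|M|^2+\kappa^{-1}(\tr M)^2)$. We set
\[
A_F(v)=\int_\Omega w^{\kappa+1}\CC(F)\nabla v:\nabla v,\qquad Lv=-\Div(\CC(I)\nabla v).
\]
For $F$ near $I$, $A_F(v)$ is comparable to $\|\nabla v\|_{\kappa+1}^2$.

\subsection{An Elliptic Estimate}

Schauder estimates for weights of this kind are known, see \cite{STV} for scalar
equations. We prove the version that we need.

\begin{lemma}\label{ell}
Let $\lambda>0$, $f\in C^{1/2}$ and $\Sigma\in\cA$. The solution $v\in\cH$ of
$\lambda v+Lv=f+\Div\Sigma$ belongs to $\cX$, and
$\|v\|_\cX\le C_\lambda(\|f\|_{C^{1/2}}+\|\Sigma\|_\cA)$.
\end{lemma}

\begin{proof}
It suffices to show that a solution $v\in\cH$ of $Lv=f+\Div\Sigma$ satisfies
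\begin{equation}\label{reg}
\|v\|_\cX\le C(\|f\|_{C^{1/2}}+\|\Sigma\|_\cA+\|v\|_\cH).
\end{equation}
Indeed, let $\Pi$ be the projection in $L^2_\kappa$ onto locally constant fields.
By the Lax--Milgram lemma and \eqref{reg}, $(L+\Pi)^{-1}$ maps $C^{1/2}+\Div\cA$
into $\cX$. The operator $1+(L+\Pi)^{-1}(\lambda-\Pi)$ is then an injective compact
perturbation of the identity of $\cX$, and so it is invertible.

We normalize the sum of the three norms on the right of \eqref{reg} to be one, and
put $m=\kappa+1$. Interior estimates are classical. Near the boundary we use $C^2$
coordinates with $x_n=w$. Since
$x_n^\kappa f=\partial_n\big(x_n^m\int_0^1\tau^\kappa f(x',\tau x_n)d\tau\big)$,
the system becomes
\begin{equation}\label{flat}
\dv\big(x_n^m(\mathsf A\nabla v-\mathsf G)\big)=0,
\end{equation}
with $\mathsf A\in C^1$ positive definite and $\mathsf G\in C^{1/2}$. Test
functions need not vanish on $\{x_n=0\}$.

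\emph{Constant coefficients.} Let $z$ solve \eqref{flat} in $B_1^+$ with constant
$\mathsf A,\mathsf G$, and let $\int_{B_1^+}x_n^m|\nabla z|^2=1$. We claim that
$|\nabla^2z|\le C$ near the origin, with $C$ independent of $\mathsf G$. Let
$z^\beta=\partial_{x'}^\beta z$, $|\beta|\ge1$. Difference quotients, Caccioppoli's
inequality and Sobolev's inequality in $x'$ give
$\int x_n^m\sup_{x'}|\nabla z^\beta|^2dx_n\le C_\beta$ on a smaller cube. The flux
$\Phi=(\mathsf A\nabla z-\mathsf G)e_n$ satisfies
\begin{equation}\label{flux}
\Phi(x)=-x_n^{-m}\int_0^{x_n}\tau^m\sum_{k<n}(\mathsf A\nabla\partial_kz)(x',\tau)e_k\,d\tau ;
\end{equation}
the constant of integration vanishes because $x_n^{-m}\notin L^2(x_n^mdx_n)$. By
the Cauchy--Schwarz inequality,
$|z^\beta|+|\partial_{x'}^\beta\Phi|\le C_\beta x_n^{(1-m)/2}$. Ellipticity gives
$|\nabla z^\beta|\le C(|\nabla_{x'}z^\beta|+|\partial_{x'}^\beta\Phi|)$. Therefore
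$|\nabla z^\beta|\le C_\beta x_n^{-p}$ for all $|\beta|\ge1$, with $p=(m-1)/2$.
Integrating this bound in $x_n$ and inserting it in \eqref{flux}, we can replace
$p$ by $\max(p-\frac12,0)$. After finitely many steps $p=0$. Then \eqref{flux}
bounds $\partial_n\Phi$, and hence $\partial_n^2z$. This proves the claim.

\emph{Variable coefficients.} On half balls centered at a boundary point, let $P_r$
and $\Xi(r)$ be the mean and the variance of $\nabla v$ on $B_r^+$ for the measure
$x_n^mdx$. Compare $v$ with the solution $z$ of the frozen system which has the
same values on the curved boundary of $B_r^+$. The mean of $|\nabla(v-z)|^2$ is at
most $C(r+r^2\Xi(r)+r^2|P_r|^2)$. The claim applies to $z-P_rx$, since subtracting
a linear map only changes $\mathsf G$. For small $\tau$ we get
\[
\Xi(\tau r)\le C\tau^2\Xi(r)+C_\tau\big(r+r^2\Xi(r)+r^2|P_r|^2\big),\qquad
|P_{\tau r}-P_r|\le C_\tau\Xi(r)^{1/2}.
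\]
Iteration gives $\Xi(r)\le Cr$ and $|P_r-P_0|\le Cr^{1/2}$, where $P_0$ is a
bounded $C^{1/2}$ function of the boundary point. Rescaling \eqref{flat} and
letting $r\to0$ shows that $(\mathsf AP_0-\mathsf G)e_n=0$ at that point. So
$v-P_0x$ solves \eqref{flat} with a new $\mathsf G$ which vanishes there. The
interior Schauder estimate on the balls $B(x,x_n/2)$ now yields
$\|\nabla v\|_{C^{1/2}}\le C$.

Finally, on a Whitney ball $B$ of radius $r\simeq w$, the interior $H^2$ estimate
reads
\[
r^2\int_B|\nabla^2v|^2\le C\int_{2B}\big(|\nabla v|^2+|f|^2+|\Sigma|^2+r^2|\nabla\Sigma|^2\big).
\]
Multiplying by $r^\kappa$ and summing over the balls, we obtain \eqref{reg}.
\end{proof}

\subsection{The Linearized Energy}

For $(v,\psi)\in\cH\times H^1(\M)$ we define
\[
Q(v,\psi)=A_I(v)-\langle\nabla^2\bp\,v,v\rangle-2\langle v,\nabla\psi\rangle+\frac1a\|\psi\|_{H^1}^2,
\qquad \mathfrak m(v,\psi)=\alpha\int\br v-\frac1a\int\psi\nabla\bp .
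\]
Let $\PP$ be the orthogonal projection of $L^2_\kappa$ onto the orthogonal
complement of the gradients $\{\nabla f:f,\nabla f\in L^2_\kappa\}$.

\begin{lemma}\label{coerc}
We always have $Q(v,\psi)\ge a^{-1}\cQ(\psi)$. If \emph{(S)} holds, then
\[
\|v\|_\cH^2+\|\psi\|_{H^1}^2\le C\big(Q(v,\psi)+\|\PP v\|^2+|\mathfrak m(v,\psi)|^2\big).
\]
\end{lemma}

\begin{proof}
Let $p(v)=-v\cdot\nabla w-\kappa^{-1}w\dv v$, so that
$-\dv(\br v)=\kappa w^{\kappa-1}p(v)$. By Hardy's inequality and density,
\begin{equation}\label{ibp}
\langle v,\nabla f\rangle=\kappa\int w^{\kappa-1}p(v)f\qquad
\text{for }v\in\cH,\quad f,\nabla f\in L^2_\kappa .
\end{equation}
For $v\in C_c^\infty(\Omega)$ we insert
$|\nabla v|^2=\frac12|\curl v|^2+(\dv v)^2+\dv(v\cdot\nabla v-v\dv v)$ in $A_I(v)$
and integrate by parts twice. This gives
\[
A_I(v)-\langle\nabla^2\bp\,v,v\rangle=\kappa\|p(v)\|_{\kappa-1}^2+\frac{\|\curl v\|_{\kappa+1}^2}{2(\kappa+1)},
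\]
and the identity extends to $\cH$. By \eqref{ibp}, $p(v)$ is orthogonal in
$L^2_{\kappa-1}$ to locally constant functions. Hence
\begin{equation}\label{square}
Q(v,\psi)=\kappa\|p(v)-(\psi-\psi_\Omega)\|_{\kappa-1}^2+\frac{\|\curl v\|_{\kappa+1}^2}{2(\kappa+1)}+\frac1a\cQ(\psi).
\end{equation}
Assume (S). Since $\cH\to L^2_\kappa$ is compact, $Q$ is the sum of a coercive form
and a weakly continuous one. It is therefore enough to show that $Q=0$, $\PP v=0$
and $\mathfrak m=0$ imply $(v,\psi)=0$. By \eqref{square} we have
$\psi=-\xi\cdot\nabla\bp$ for some $\xi\in\R^n$, and $p(v-\xi)=0$. By \eqref{ibp},
$v-\xi$ is orthogonal to gradients, and hence to $v$. Thus
$0=\mathfrak m\cdot\xi=\alpha\|v\|^2+a^{-1}\|\psi\|_{L^2}^2$.
\end{proof}

\section{The Global Existence of Classical Solutions}

\begin{theorem}\label{global}
Let $n\ge1$, $\gamma>1$, and let $\br$ be a steady state with physical vacuum which
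satisfies \emph{(S)}. There are $E_*,\nu_1,C>0$ such that, for admissible data of
size $E_0\le E_*$, problem \eqref{FB} has a unique global solution, and
\begin{equation}\label{decay}
\|\theta(t)\|_\cX+e^{\nu_1t}\big(\|v(t)\|_\cX+\|v_t(t)\|_\cX\big)\le CE_0\qquad\text{for all }t\ge0 .
\end{equation}
The functions $\rho^{\gamma-1}$ and $u$ are $C^1$ up to the free boundary, and
$\rho^{\gamma-1}$ is comparable to $\dist(\cdot,\partial\Omega(t))$ in $\Omega(t)$,
uniformly in time.
\end{theorem}

The proof uses three small parameters: a regularization parameter
$0<\eps\le\min(1,1/\alpha)$, a rate $\nu\le\frac12\min(1,\alpha)$, fixed in Section
\ref{high}, and a bound $\delta\ge E_0$ for the solution. For functions of
$t\in(-\infty,T]$ we set
\[
d\omega=e^{2\nu(t-T)}dt,\qquad|f|_k^2=\sum_{j\le k}\int_{-\infty}^T|\partial_t^jf|^2d\omega .
\]
For a function of $(t,y)$, $|f|_k$ is a function of $y$. Summing the
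Gagliardo--Nirenberg inequality over unit intervals, we have
\begin{equation}\label{GN}
\big|\partial_t^{j_1}f\cdots\partial_t^{j_k}f\big|_0\le C\|f\|_{L^\infty_t}^{k-1}|f|_N
\qquad\text{if }j_1+\dots+j_k\le N .
\end{equation}
We introduce the functionals
\begin{align*}
\Theta(T)&=\sup_{t\le T}\|(\theta,v,v_t)(t)\|_\cX,\qquad
\cN_0(T)=\big\||v|_N\big\|,\qquad
\cN(T)=\big\||v|_{N+1}\big\|+\big\||\nabla v|_N\big\|_{\kappa+1},\\
S_1(T)&=E_0e^{-\nu T}+\sup_{t\le T}e^{\nu(t-T)}\sum_{j\le3}\|\partial_t^jv(t)\|_{C^1},\\
S(T)&=S_1(T)+\sup_{t\le T}e^{\nu(t-T)}\|(v,v_t,\eps v_{tt})(t)\|_\cX .
\end{align*}

\begin{rmk}
Unless indicated, constants do not depend on $T,\eps,\delta,E_0$. Condition
\emph{(S)} is used only in \eqref{zero} and in the existence part of Section
\ref{proof}. The other estimates hold for every steady state.
\end{rmk}

\subsection{Estimates for $\phi$}

The linear part of $\phi_t$ is
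\begin{equation}\label{psi}
\psi=\chi_t-a\int_0^\infty\dv\,\Gamma(s)*(\br v)(t-s)\,ds,\qquad\text{so that}\qquad
\psi_t=\Delta\psi-\psi-a\dv(\br v).
\end{equation}
An integration by parts in $s$ shows that $\psi\in C^1([0,T];H^1)$ when $\br v$ is
$C^2$ in time with values in $L^2$.

\begin{lemma}\label{force}
\emph{(a)} As long as $\sup_{t'\le t}(\|\theta\|_{C^1}+\|v\|_{C^0})$ is small,
$\cF(t)\in C^{1/2}$ is a Lipschitz function of $\theta$ in this norm. If moreover
$\theta\in C^k((-\infty,T];\cX)$, $1\le k\le N+2$, then
$\cF\in C^{k-1}([0,T];C^{1/2})$, and its derivatives at $t=0$ depend only on
$\theta^0$ and $\chi_0$.

\emph{(b)} If $\theta\in C^{N+2}((-\infty,T];\cX)$ and $\Theta(T)\le\delta$, then
on $[0,T]$
\begin{align}
\|\cF_t\|_{C^{1/2}}+\|\cF_{tt}\|_{C^{1/2}}&\le CS_1,\label{F1}\\
\|\cF_t-\nabla^2\bp\,v-\nabla\psi\|&\le C\Theta S,\label{F2}\\
\Big|\int\br\cF-\frac1a\int\psi\nabla\bp\Big|&\le C(\Theta S+E_0e^{-t}),\label{F3}\\
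\int_0^T\|\partial_t^{N+1}\cF\|^2d\omega&\le C\big(E_0^2e^{-2\nu T}+\cN_0(T)\cN(T)\big).\label{F4}
\end{align}
\end{lemma}

\begin{proof}
For a field $\zeta$ write $[\zeta]=\zeta(t,y)-\zeta(t-s,y')$. Let
$z=y-y'+[\theta]$ and $d=|y-y'|+\sqrt s$, and let $\iint$ stand for
$\int_0^\infty\int_{\widetilde\Omega}(\cdots)\br(y')\,dy'ds$. Then
\[
\cF=\nabla\chi(t,\eta)+a\iint\nabla\Gamma(s,z).
\]
Since $\min(s,1)\le\sqrt s$, we have
\begin{equation}\label{diff}
|[\zeta]|\le Cd\sup_{[t-s,t]}\big(\|\zeta\|_{C^1}+\|\zeta_t\|_{C^0}\big).
\end{equation}
In particular $|[\theta]|\le d/8$. For every $\tilde z$ within $d/4$ of $y-y'$ and
every $k\ge1$,
\begin{equation}\label{kernel}
|\nabla^k\Gamma(s,\tilde z)|\le C_kd^{2-k}\cK(s,y-y'),\qquad
\cK(s,h)=s^{-n/2-1}e^{-s-|h|^2/64s}.
\end{equation}
We also note that $\int(|h|+\sqrt s)^\beta\cK(s,h)\,dh=C_\beta s^{\beta/2-1}e^{-s}$
for $\beta\ge0$.

The term $\nabla\chi(t,\eta)$ is handled directly. We have
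$\|\chi(t)\|_{C^{2N+5}(\M)}\le CE_0e^{-t}$ and
$\partial_t[\nabla\chi(t,\eta)]=\nabla\chi_t(t,y)+O(E_0e^{-t}\Theta)$. With the
chain rule and \eqref{GN}, this bounds its contribution to every assertion. We now
treat the integral.

Consider
$\int\nabla^{k+1}\Gamma(s,z)([\zeta_1],\dots,[\zeta_k])\br(y')dy'$ as a function of
$y$. By \eqref{diff} and \eqref{kernel}, up to the norms of the $\zeta_i$, it is
$O(s^{-1/2}e^{-s})$ and its gradient is $O(s^{-1}e^{-s})$. Its $C^{1/2}$ norm is
thus $O((s^{-3/4}+s^{-1/2})e^{-s})$, which is integrable even against $e^{\nu s}$.
The time derivatives of $\iint\nabla\Gamma(s,z)$ are sums of integrals in $s$ of
such expressions. So is its variation with respect to $\theta$. This proves (a), by
dominated convergence, and \eqref{F1}.

The first time derivative is $a\iint\nabla^2\Gamma(s,z)[v]$. Replacing $z$ by
$y-y'$ produces an error of at most
$C\Theta S\iint e^{\nu s}d\,\cK\le C\Theta S$. Moreover
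\begin{equation}\label{lin}
a\iint\nabla^2\Gamma(s,y-y')[v]=\nabla^2\bp\,v+\nabla\psi',\qquad\psi':=\psi-\chi_t .
\end{equation}
This proves \eqref{F2}.

For \eqref{F3}, let $\zeta=\theta(t,y')-\theta(t-s,y')$, so that
$|\zeta|\le se^{\nu s}S$ and $z-\zeta=\eta(t,y)-\eta(t,y')$. Since $\nabla\Gamma$
is odd, $\int_\Omega\br\iint\nabla\Gamma(s,z-\zeta)=0$. Hence
\[
a\int_\Omega\br\iint\nabla\Gamma(s,z)=I(t)+O(\Theta S),\qquad
I(t)=a\int_\Omega\br\iint\nabla^2\Gamma(s,y-y')\zeta .
\]
Since $\nabla^2\Gamma$ is even, \eqref{lin} gives
$\frac{d}{dt}I=\int\br(\nabla^2\bp\,v+\nabla\psi')$. By \eqref{psi} and
\eqref{trans}, this is also the derivative of $a^{-1}\int\psi'\nabla\bp$. Both
functions vanish for $t\le-1$, so they coincide.

For \eqref{F4}, we apply the chain rule and \eqref{GN} for fixed $(s,y,y')$, using
$z_t=[v]$ and $|[v]|\le Cd$. This gives
$|\partial_t^{N+1}\nabla\Gamma(s,z)|_0\le C\cK\,|[v]|_N$. A time shift by $s$
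changes $v(\cdot,y')$ by at most $e^{\nu s}\min(2|v|_N,s|v|_{N+1})$ in the norm
$|\cdot|_N$. For the shift in space we use Lemma \ref{calc}(i). With $y'=y+h$ we
obtain
\begin{align*}
\Big(\int_\Omega\br(y)\br(y+h)^2|[v]|_N^2dy\Big)^{1/2}
&\le C\min(\cN_0,|h|^{1/2}\cN)+Ce^{\nu s}\min(\cN_0,s\cN)\\
&\le C\big(|h|^{1/4}+e^{\nu s}s^{1/2}\big)(\cN_0\cN)^{1/2}.
\end{align*}
This is integrable against $\cK\,dh\,ds$, and Minkowski's inequality gives
\eqref{F4}.
\end{proof}

\subsection{The Approximate Problem}

For $t\ge0$ we replace the equation $R=0$ by
\begin{equation}\label{app}
R+(2\eps+\eps^2\partial_t)L(v-v^0)=\Div\int_0^tqKF^{-T}dt' .
\end{equation}
The right-hand side vanishes for a solution. Its role is to cancel $K$ in
\eqref{stress}: the time derivative of \eqref{app} is
\begin{equation}\label{wave}
v_{tt}+\alpha v_t-\Div(\CC(F)\nabla v)=\cF_t-\Div\cW+r_\eps,\qquad
r_\eps=-(2\eps\partial_t+\eps^2\partial_t^2)L(v-v^0).
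\end{equation}

\begin{lemma}\label{approx}
If $E_0$ is small compared with $\delta$, equation \eqref{app} has a solution which
can be continued as long as $\Theta(T)\le\delta$. It belongs to
$C^{N+2}((-\infty,T];\cX)\cap C^{N+3}([0,T];\cX)$, and
\begin{equation}\label{Rsmall}
\sup_{[0,T]}\|R\|\le Ce^{CT}\eps\sup_{[0,T]}S .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{app} has the form $(1+\eps^2L)v_t=\cF-\alpha v+\Div\Sigma$, where
$\Sigma(t)\in\cA$ is a Lipschitz function of $(\theta,v)\in C([0,t];\cX^2)$. By
Lemmas \ref{ell} and \ref{force}(a), Picard iteration in $\cX$ gives existence and
continuation. If $\theta\in C^k((-\infty,T];\cX)$ with $k\le N+2$, the same lemmas
give $\theta\in C^{k+1}([0,T];\cX)$. By \eqref{compat} and \eqref{Keq}, $\theta^0$
satisfies \eqref{app} and its first $N$ time derivatives at $t=0$. For $k\le N+1$
we differentiate \eqref{app} $k-1$ times and subtract, and find
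$(1+\eps^2L)\partial_t^{k+1}(\theta-\theta^0)(0^+)=0$. The regularity follows by
induction on $k$.

To prove \eqref{Rsmall}, let $B=qF^{-1}KF^{-T}$. This matrix is antisymmetric,
while $\partial_lF_{ik}$ is symmetric in $k,l$. Therefore
\[
R_t=\Div(FB)+r_\eps=F\Div B+r_\eps .
\]
By \eqref{Keq},
\[
\langle F^TR,\Div B\rangle=-\frac12\int w^{\kappa+1}(\partial_t+\alpha)(F^TKF):B .
\]
To justify this, cut $B$ off at distance $r$ from $\partial\Omega$ and mollify.
Since $w$ times the gradient of the cutoff is bounded, $\Div B$ is recovered in
$L^2_\kappa$ as $r\to0$. Now $F^TKF\mapsto B$ is a symmetric linear map with
bounded time derivative, and $F^TKF:B=q|K|^2$. Hence
\[
\frac d{dt}\Big(\|R\|^2+\frac12\int w^{\kappa+1}q|K|^2\Big)\le C\|K\|_{\kappa+1}^2+2\|r_\eps\|\|R\| .
\]
We have $R(0)=0$, $K(0)=0$ and $\|r_\eps\|\le C\eps S$, so Gronwall's lemma gives
\eqref{Rsmall}.
\end{proof}

In the next two subsections $\theta$ is this solution, and $\Theta(T)\le\delta$.

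\subsection{The zero-order Energy Estimate}

By \eqref{wave}, \eqref{psi} and \eqref{F2},
\begin{equation}\label{linsys}
v_{tt}+\alpha v_t+Lv-\nabla^2\bp\,v-\nabla\psi=g,\qquad\psi_t=\Delta\psi-\psi-a\dv(\br v),
\end{equation}
where
\begin{equation}\label{g}
\|g\|\le C(\Theta+\eps)S+Ce^{-\alpha t}\|W_0\|_\cA .
\end{equation}
We multiply the two equations by $2v_t+\alpha v$ and $(2\psi_t+\alpha\psi)/a$,
respectively. This gives
\begin{equation}\label{Lyap}
\frac{d\cL}{dt}+\alpha\big(\|v_t\|^2+Q(v,\psi)\big)+\frac2a\|\psi_t\|_{L^2}^2=\langle g,2v_t+\alpha v\rangle,
\end{equation}
with
\[
\cL=\big\|v_t+\tfrac\alpha2v\big\|^2+\frac{\alpha^2}4\|v\|^2+\frac\alpha{2a}\|\psi\|_{L^2}^2+Q(v,\psi).
\]
We set $U^2=\|v_t\|^2+\|v\|_\cH^2+\|\psi\|_{H^1}^2$, and note that $U(0)\le CE_0$.
Since $Q+C\|v\|^2$ is coercive, $\cL$ is comparable to $U^2$ whenever $Q\ge0$.

The dissipation in \eqref{Lyap} does not control $\PP v$ and $\mathfrak m$. For the
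first, \eqref{weber} gives $(\partial_t+\alpha)\PP(F^Tv)=\PP(F^TR)$. For the
second, we integrate \eqref{R} against $\br$ and use \eqref{F3}. We obtain
\begin{equation}\label{neutral}
\|\PP v\|+\Big|\mathfrak m+\int\br v_t\Big|\le C\Big(E_0e^{-\nu t}+\Theta S+\sup_{[0,t]}\|R\|\Big).
\end{equation}
If (S) holds, we combine \eqref{g}--\eqref{neutral} with Lemma \ref{coerc} and
find, for some $c_1>0$,
\begin{equation}\label{zero}
\frac{d\cL}{dt}+2c_1\cL\le C\Big(E_0e^{-\nu t}+(\delta+\eps)S+\sup_{[0,t]}\|R\|\Big)^2 .
\end{equation}

\subsection{The $N$-order Energy Estimate}\label{high}

\begin{lemma}\label{damp}
If $\nu$ and $\delta$ are small enough, then
\[
\cN(T)+S(T)\le C\,\mathcal Y(T),\qquad
\mathcal Y(T):=E_0e^{-\nu T}+\Big(\int_0^TU^2d\omega\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Time derivatives.} By \eqref{wave}, $Z=\partial_t^Nv$ satisfies
\[
(1+\eps^2L)Z_{tt}+(\alpha+2\eps L)Z_t-\Div(\CC(F)\nabla Z)=\partial_t^{N+1}\cF+\Div\Sigma,
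\]
where
\[
\Sigma=\partial_t^N(\CC(F)\nabla v)-\CC(F)\nabla Z-\partial_t^N\cW
-(2\eps\partial_t+\eps^2\partial_t^2)\CC(I)\nabla\partial_t^Nv^0 .
\]
Recall that $F_t=\nabla v$. The commutator in $\Sigma$ and its time derivative are
therefore sums of products, with bounded coefficients, of at least two factors
$\partial_t^{j_i}\nabla v$ with $\sum j_i\le N$. The terms coming from $\cW$ are
similar products, with any number of factors and with coefficients
$O(E_0e^{-\alpha t})$. We have $\|\Sigma(0)\|_{\kappa+1}\le CE_0$, and \eqref{GN},
applied for each $y$, gives
\begin{equation}\label{comm}
\|\Sigma(T)\|_{\kappa+1}^2+\int_0^T\big(\|\Sigma\|_{\kappa+1}^2+\|\Sigma_t\|_{\kappa+1}^2\big)d\omega
\le C(E_0e^{-\nu T}+\delta\cN)^2 .
\end{equation}
Let $\mathsf m(Z)=\|Z\|^2+\eps^2A_I(Z)$ and
$\mathsf d(Z)=\alpha\|Z\|^2+2\eps A_I(Z)$, so that $\mathsf d\ge\alpha\mathsf m$.
The energy
\[
\mathsf E=\mathsf m\big(Z_t+\tfrac\alpha2Z\big)+A_F(Z)+\tfrac\alpha2\big(\mathsf d(Z)-\tfrac\alpha2\mathsf m(Z)\big)
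\]
satisfies $A_F(Z)\le\mathsf E\le C_2(\mathsf m(Z_t)+A_F(Z)+\|Z\|^2)$. Multiplying
the equation by $Z_t+\frac\alpha2Z$, we get
\begin{align*}
\frac12\frac{d\mathsf E}{dt}+\frac\alpha2\big(\mathsf m(Z_t)+A_F(Z)\big)
\le{}&C\delta A_F(Z)+\big\langle\partial_t^{N+1}\cF,Z_t+\tfrac\alpha2Z\big\rangle\\
&-\int w^{\kappa+1}\Sigma:\nabla\big(Z_t+\tfrac\alpha2Z\big).
\end{align*}
We fix $\nu$ with $C_2\nu\le\alpha/4$ and integrate against $d\omega$ on $[0,T]$.
In the term containing $\nabla Z_t$ we integrate by parts in time. The boundary
term at $T$ is at most $\frac14\mathsf E(T)+C\|\Sigma(T)\|_{\kappa+1}^2$. Moreover
$\mathsf E(0)\le CE_0^2$, by Lemma \ref{approx}. Using \eqref{comm} and \eqref{F4},
we obtain
\[
\int_0^T\big(\|Z_t\|^2+\|\nabla Z\|_{\kappa+1}^2\big)d\omega\le C\big(E_0^2e^{-2\nu T}+\delta^2\cN^2+\cN_0\cN\big).
\]
By interpolation in time on unit intervals, $\cN^2$ is bounded by a multiple of the
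left-hand side plus $C\mathcal Y^2$. Likewise
$\cN_0\le\beta\cN+C_\beta\mathcal Y$ for every $\beta>0$. Hence
$\cN\le C\mathcal Y$.

\emph{Space derivatives.} Let $X=(1+\eps\partial_t)^2v$. We rewrite \eqref{wave} as
\[
(1+L)X=X-v_{tt}-\alpha v_t+\cF_t
+\Div\big[(\CC(F)-\CC(I))\nabla v-\cW-(2\eps\partial_t+\eps^2\partial_t^2)\CC(I)\nabla v^0\big].
\]
We apply Lemma \ref{ell} to this equation and to its time derivative. With
\eqref{F1}, this gives $\|(X,X_t)\|_\cX\le C(S_1+\delta S)$ on $[0,T]$. For $t\le0$
the same norm is at most $CE_0$. The operator $(1+\eps\partial_t)^{-1}$ is
convolution with $\eps^{-1}e^{-t/\eps}1_{t>0}$. Both it and
$\eps\partial_t(1+\eps\partial_t)^{-1}$ are bounded for the weighted supremum norm,
uniformly in $\eps$. Thus $S\le C(S_1+\delta S)$, and so $S\le CS_1$.

Finally, Lemma \ref{calc}(ii), applied to $v$ and $v_t$ on the intervals $[t-1,t]$,
gives $S_1\le E_0e^{-\nu T}+\beta S+C_\beta\cN$. We conclude by taking $\beta$
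small.
\end{proof}

\subsection{Proof of the Global Existence Theorem}\label{proof}

\begin{proof}
\emph{Existence.} Fix $0<\nu_1<\min(\nu,c_1)$ and a time $T_*$. Let $T\le T_*$ be
such that $\Theta(T)\le\delta$, and let $Y=\sup_{[0,T]}e^{\nu_1t}U(t)$. By Lemma
\ref{damp},
\[
S(t)\le C(E_0+Y)e^{-\nu_1t}\qquad\text{on }[0,T].
\]
We insert this and \eqref{Rsmall} in \eqref{zero} and integrate:
\[
Y\le CE_0+C\big(\delta+\eps e^{CT_*}\big)(E_0+Y).
\]
Fix $\delta$ small, and then take $\eps$ small depending on $T_*$. We get
$Y\le CE_0$, and hence $S\le CE_0e^{-\nu_1t}$ and $\Theta(T)\le CE_0$. These
constants do not depend on $T_*$. If $E_*$ is small, then $\Theta(T)\le\delta/2$.
By continuity, the approximate solution exists on $[0,T_*]$ and satisfies these
bounds there.

Let $T_*\to\infty$ and $\eps\to0$. By the Arzel\`a--Ascoli theorem, a subsequence
converges in $C^2_{loc}(\R;C^1)$. The limit satisfies \eqref{decay}, and $R=0$ by
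\eqref{Rsmall} and Lemma \ref{force}(a). Since
$\rho^{\gamma-1}\circ\eta=wJ^{-1/\kappa}$ and
$(\nabla\rho^{\gamma-1})\circ\eta=\cF-v_t-\alpha v$, the last assertions of the
theorem follow.

\emph{Uniqueness.} Let $\theta'$ be another solution with the same data, extended
by $\theta^0$ to $t\le0$, and let hats denote differences. By continuity, it is
enough to argue on an interval on which both solutions are small in the sense of
Lemma \ref{force}(a). Both satisfy \eqref{wave} with $\eps=0$. Therefore
\[
\hat v_{tt}+\alpha\hat v_t-\Div(\CC(F)\nabla\hat v)=\hat\cF_t+\Div\Sigma,\qquad
\Sigma=(\CC(F)-\CC(F'))\nabla v'-\hat\cW .
\]
Here $|\Sigma|\le C|\nabla\hat\theta|$ and
$|\Sigma_t|\le C(|\nabla\hat\theta|+|\nabla\hat v|)$. By \eqref{kernel},
\[
|\hat\cF_t|\le C(|\hat\theta|+|\hat v|)+C\iint\cK\,\big(|[\hat\theta]|+|[\hat v]|\big).
\]
As in the proof of \eqref{F4}, this gives
$\|\hat\cF_t(t)\|\le C\sup_{[0,t]}(\|\hat\theta\|_\cH+\|\hat v\|_\cH+\|\hat v_t\|)$.
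We multiply the equation by $\hat v_t$ and integrate the term with $\Sigma$ by
parts in time. Gronwall's lemma then gives $\hat\theta=0$.
\end{proof}

\section{Asymptotic Behavior}

\subsection{Convergence to a Translate}

\begin{theorem}\label{conv}
In the setting of Theorem \ref{global}, with $E_*$ small enough, there is
$x_\infty\in\R^n$ such that
\begin{align*}
&\|\rho^{\gamma-1}(t)-\br^{\gamma-1}(\cdot-x_\infty)\|_{L^\infty(\M)}
+\|\phi(t)-\bp(\cdot-x_\infty)\|_{L^\infty(\M)}\\
&\qquad+\|u(t)\|_{C^1(\overline{\Omega(t)})}+d_H\big(\partial\Omega(t),\partial\Omega+x_\infty\big)\le CE_0e^{-\nu_1t},
\end{align*}
where $d_H$ is the Hausdorff distance.
\end{theorem}

\begin{proof}
By \eqref{decay} there is $\theta_\infty$ with $\|\theta_\infty\|_\cX\le CE_0$ and
$\|\theta(t)-\theta_\infty\|_\cX\le CE_0e^{-\nu_1t}$. Let $\rho_\infty$ be the
corresponding density, and $\phi_\infty=aG\rho_\infty$. Passing to the limit in
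\eqref{R} shows that $\rho_\infty$ is a steady state. The functions
$\rho^{\gamma-1}(t)$ are uniformly Lipschitz on $\M$. Together with \eqref{phi},
this gives the stated bounds with $(\rho_\infty,\phi_\infty)$ in place of the
translate. It remains to show that $\rho_\infty$ is a translate of $\br$.

Suppose that this fails for a sequence $E_0\to0$, and let $(\rho_k,\phi_k)$ be the
corresponding limits. Then $\phi_k\to\bp$ in $C^1\cap H^1$. We translate them by
small vectors so as to minimize $\|\phi_k-\bp\|_{L^2}$. The functions
$\psi_k=(\phi_k-\bp)/\|\phi_k-\bp\|_{H^1}$ are then orthogonal in $L^2$ to all
$\partial_j\bp$. By (S) and compactness, $\cQ(\psi_k)\ge c>0$.

Since $\nabla\bp\neq0$ on $\partial\Omega$, in a fixed neighborhood of
$\overline\Omega$ we have $\br=(\bp-\ell)_+^\kappa$ and
$\rho_k=(\phi_k-\ell_k)_+^\kappa$, where $\ell_k\to\ell$ are locally constant. Let
\[
V_k=a\kappa\int_0^1w_{k,\tau}^{\kappa-1}1_{\{w_{k,\tau}>0\}}\,d\tau,\qquad
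w_{k,\tau}=(1-\tau)(\bp-\ell)+\tau(\phi_k-\ell_k).
\]
Then $(1-\Delta)\psi_k=V_k(\psi_k-c_k)$ with $c_k$ locally constant. Each component
has the same mass for $\rho_k$ and for $\br$, so $c_k$ is the mean of $\psi_k$ for
the weight $V_k$. Consequently
\[
1=\int V_k(\psi_k-c_k)^2 .
\]
For each $r>0$, $V_k\to V$ uniformly outside the layer
$\{\dist(\cdot,\partial\Omega)<r\}$. On segments transversal to $\partial\Omega$
the functions $w_{k,\tau}$ are monotone, with derivative bounded away from zero.
Integrating along these segments and using the one-dimensional Sobolev inequality,
we see that the layer contributes at most $Cr^{\min(\kappa,1)}\|\psi\|_{H^1}^2$ to
$\int(V_k+V)\psi^2$. Thus $\int|V_k-V|\psi^2\to0$ uniformly on bounded sets of
$H^1$. It follows that $\cQ(\psi_k)\to0$, a contradiction.
\end{proof}

\subsection{Nonlinear Instability}

\begin{theorem}\label{inst}
Let $\br$ be a steady state with physical vacuum for which $\cQ$ takes a negative
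value. There are $\varphi\in C_c^\infty(\M\setminus\partial\Omega)$ and
$\lambda,\delta_1,c_0>0$ with the following property. For every small $\sigma>0$,
the solution of \eqref{FB} with data $(\br,0,\bp+\sigma\varphi)$ exists up to
$T_\sigma=\lambda^{-1}\log(\delta_1/\sigma)$, and
\[
\cE(\rho(T_\sigma))\le\cE(\br)-c_0,\qquad
\inf_{\xi\in\R^n}\|\rho(T_\sigma)-\br(\cdot-\xi)\|_{L^1}\ge c_0 .
\]
\end{theorem}

\begin{proof}
\emph{The growing mode.} The range of $p$ on $C_c^\infty(\Omega)$ is dense in the
orthogonal complement of the locally constant functions in $L^2_{\kappa-1}$. By
\eqref{square}, $Q$ therefore takes a negative value. Let $\lambda>0$ be the
smallest number for which
\[
Q_\lambda(v,\psi):=Q(v,\psi)+(\lambda^2+\alpha\lambda)\|v\|^2+\frac\lambda a\|\psi\|_{L^2}^2
\]
is nonnegative. This form has a null vector $(v_*,\psi_*)\ne0$; otherwise it would
be coercive by compactness, and $\lambda$ could be decreased. Since $Q(v,0)\ge0$,
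we have $\psi_*\ne0$. We choose $\varphi$ with $\int\varphi\psi_*>0$.

If $(v,\psi)$ solves \eqref{linsys}, then $e^{-\lambda t}(v,\psi)$ satisfies
\eqref{Lyap} with $\alpha+2\lambda$, $Q_\lambda$, $e^{-\lambda t}g$ in place of
$\alpha$, $Q$, $g$. Hence
\begin{equation}\label{upper}
e^{-\lambda t}U(t)\le CU(0)+C\int_0^te^{-\lambda t'}\|g\|\,dt' .
\end{equation}
Testing \eqref{linsys} with $(v_*,\psi_*/a)$, we also find
\begin{equation}\label{mode}
\frac{d\pi}{dt}=\lambda\pi+\langle g,v_*\rangle,\qquad
\pi:=\langle v_t+(\alpha+\lambda)v,v_*\rangle+\frac1a\int\psi\psi_* .
\end{equation}

\emph{The data.} By Lemma \ref{data} they are admissible, with $E_0\le C\sigma$ and
$\theta_0=\theta_1=0$. Thus $W_0=0$ and $v_t(0)=\sigma\nabla\varphi$. For $t\le0$
we have $\rho^0u^0-\br v^0=O(\sigma^2)$. Therefore
$\psi(0)=\phi_t(0)+O(\sigma^2)=\sigma(\Delta-1)\varphi+O(\sigma^2)$ in $L^2$. Since
$(v_*,\psi_*)$ is $Q_\lambda$-orthogonal to $(0,\varphi)$,
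\[
\pi(0)=\sigma\frac\lambda a\int\varphi\psi_*+O(\sigma^2)\ge c\sigma .
\]

\emph{Growth.} Consider the approximate solution on $[0,T]$, where $T\le T_\sigma$
and $\Theta(T)\le\delta$. Let $Y=\sup_{[0,T]}e^{-\lambda t}U$. By Lemma \ref{damp},
$S+\Theta\le C(\sigma+Y)e^{\lambda t}$. Then \eqref{g} and \eqref{upper} give
\[
Y\le C_3\sigma+C(\sigma+Y)^2\frac{\delta_1}{\sigma}+C\eps T_\sigma(\sigma+Y).
\]
Take $\delta_1$ small and $\eps T_\sigma\le\delta_1$. By continuity,
$Y\le2C_3\sigma$ and $\Theta\le C\delta_1<\delta$ up to time $T_\sigma$. By
\eqref{mode}, $|e^{-\lambda t}\pi(t)-\pi(0)|\le C\delta_1\sigma$. After reducing
$\delta_1$, we have $\pi(t)\ge\frac c2\sigma e^{\lambda t}$.

The second equation of \eqref{linsys} gives
$\|\psi(t)\|_{L^2}\le C\sigma+C\sup_{[0,t]}\|v\|$. Integrating $\pi$ over
$[T_\sigma-1,T_\sigma]$, we deduce that $\sup_{[0,T_\sigma]}\|v\|\ge c'\delta_1$
for small $\sigma$. We let $\eps\to0$ as in Section \ref{proof} and obtain a
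solution with the same bounds. As $\|v_t\|\le C\delta_1$, it satisfies
$\int_0^{T_\sigma}\|v\|^2dt\ge c''\delta_1^2$.

The initial energy is $\cE(\br)+O(\sigma^2)$, so \eqref{energy} gives the first
inequality of the theorem. The second follows after reducing $c_0$, because $\cE$
is translation invariant and is Lipschitz in $L^1$ on sets of uniformly bounded
densities.
\end{proof}

\subsection{Stability of Radial Aggregates}

A \emph{radial aggregate} is a nonzero, continuous, compactly supported, radially
nonincreasing steady state on $\R^n$. Aggregates of every mass exist if $\gamma>2$,
or if $\gamma=2$ and $a>1$; see \cite{Bed,BCR}. We recall the argument. On radially
nonincreasing densities of at most the given mass, $\cE$ has a negative minimum.
The minimizer has full mass, since $\cE(\rho(\cdot/r))\le r^n\cE(\rho)$ for $r>1$.
By rearrangement it minimizes among all densities of this mass, so
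$\br=(\bp-\ell)_+^\kappa$ with $\ell\ge0$. If $\ell=0$, then
$-\Delta\bp\ge c\bp>0$ outside a ball, which is impossible. So the support is
compact.

\begin{theorem}\label{radial}
Let $n\ge1$ and $\gamma\ge2$. Every radial aggregate has a physical vacuum boundary
and satisfies \emph{(S)}. It is therefore asymptotically stable in the sense of
Theorems \ref{global} and \ref{conv}.
\end{theorem}

The treatment of radial functions below is an infinitesimal version of the
convexity discovered by Delgadino, Yan and Yao \cite{DYY}. A closely related
spectral gap for aggregation-diffusion energies is obtained by Deng \cite{Deng}.

\begin{proof}
Here $\Omega$ is a ball, and $p:=-\bp'(r)>0$ for $r>0$ because the kernel of $G$ is
strictly decreasing. This gives the physical vacuum condition. For radial $f$ let
\[
H_k(f)=\int_{\R^n}\Big(|\nabla f|^2+\frac k{r^2}f^2+f^2-Vf^2\Big).
\]
By \eqref{trans}, $p$ solves the Euler--Lagrange equation of $H_{n-1}$. Hence
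$H_{n-1}(f)=\int p^2|\nabla(f/p)|^2$ for $f$ compactly supported away from the
origin. By density and Fatou's lemma, $H_{n-1}(f)\ge0$ with equality only for
multiples of $p$; when $n=1$ we require $f(0)=0$. On spherical harmonics of degree
$l\ge1$ the form $\cQ$ reduces to $H_{l(l+n-2)}$. Thus $\cQ$ is nonnegative on the
orthogonal complement of the radial functions, and vanishes there only on the span
of the $\partial_j\bp$.

It remains to prove that $\cQ>0$ on radial functions. Let $\psi$ maximize
$\int V(\psi-\psi_\Omega)^2$ among radial functions with $\|\psi\|_{H^1}=1$, and
suppose that the maximum $m$ is at least one. Then
\[
(1-\Delta)\psi=\sigma:=m^{-1}V(\psi-\psi_\Omega),\qquad\int\psi=\int\sigma=0,\qquad
\int\sigma\psi=1,\qquad\int_\Omega\frac{\sigma^2}V=\frac1m\le1 .
\]
For radial $f$, let $f^*(r)$ be the mean of $f$ on $B_r$, and let $Tf=f-f^*$. Using
$(f^*)'=nTf/r$, one checks by differentiation that
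\[
\int_{B_r}Tf\,Tg=\int_{B_r}fg-|B_r|f^*(r)g^*(r),\qquad
T\Delta f=\Big(\Delta-\frac{2n}{r^2}\Big)Tf .
\]
Let $f=T\psi$. This function is $O(r^2)$ at the origin and decays exponentially,
and $T\sigma$ vanishes outside $\Omega$. The two identities give
\[
1=\int f\,T\sigma=H_{2n}(f)+\int Vf^2 .
\]
The first one also gives $\int_{B_r}(T\sigma)^2\le\int_{B_r}\sigma^2$. Since
$\kappa\le1$, the function $1/V$ is radially nonincreasing in $\Omega$. By the
layer cake formula, $\int_\Omega(T\sigma)^2/V\le\int_\Omega\sigma^2/V\le1$. The
Cauchy--Schwarz inequality then gives $\int Vf^2\ge1$, and so $H_{2n}(f)\le0$. This
contradicts $H_{2n}(f)\ge(n+1)\int f^2/r^2>0$.
\end{proof}

\subsection{Stability and Instability of Networks}

Let $k_1,k_2,k_3\in\R^2$ have the same length $k>0$ and sum zero. We consider the
hexagonal lattice $\Lambda=\{x:k_j\cdot x\in2\pi\mathbb Z,\ j=1,2,3\}$.

\begin{theorem}\label{hex}
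Let $n=\gamma=2$ and $a=1+k^2+\beta$, with $\beta>0$ small. On $\M=\R^2/\Lambda$
there is a steady state with physical vacuum whose support is connected in the
plane, which has two convex lacunae in each period cell, and which satisfies
\emph{(S)}. It is therefore asymptotically stable on $\M$.
\end{theorem}

\begin{proof}
In this proof all limits are taken as $\beta\to0$. Let $a_1=1+k^2$, and let $E$ be
the first nonconstant eigenspace of $-\Delta$ on $\M$. It is spanned by the
functions $\cos(k_j\cdot x)$ and $\sin(k_j\cdot x)$. The operator $1-aG$ equals
$-\beta/a_1$ on $E$, and it is uniformly positive on $(\R\oplus E)^\perp$. Let
\[
e_0=\sum_j\cos(k_j\cdot x),\qquad
w_0=1+\tfrac23e_0=\tfrac13\big|1+e^{ik_1\cdot x}+e^{-ik_2\cdot x}\big|^2 .
\]
The range of $e_0$ is $[-\frac32,3]$. The function $w_0$ vanishes only at the two
points $\pm x_0$ where $k_j\cdot x\equiv\pm2\pi/3$ for all $j$, and
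$\nabla^2w_0(\pm x_0)=\frac{k^2}2I$.

\emph{Construction.} We minimize $\cE$ among the densities $\rho\ge0$ of mean one
which are invariant under the rotation by $\pi/3$. A minimizer $\br$ exists because
$\int\rho G\rho\le\tau\|\rho\|_{L^2}^2+C_\tau\|\rho\|_{L^1}^2$ for all $\tau>0$. It
satisfies $\br=w_+$, where now $w=\bp-\ell$ on all of $\M$.

By symmetry $\br=1+Ae_0+\rho^\perp$ with $\rho^\perp\perp\R\oplus E$, and $A$ is
bounded in terms of the mass. The inequality $\cE(\br)\le\cE(w_0)$ gives
$|A|\ge\frac23$ and $\|\rho^\perp\|_{L^2}^2\le C\beta$. Since $\br\ge0$, every
limit of $A$ lies in $[-\frac13,\frac23]$. Hence $\br\to w_0$ in $L^2$. By elliptic
regularity and the mass constraint, $w\to w_0$ in $C^2$.

The points $\pm x_0$ are fixed by the rotation by $2\pi/3$, so they are critical
points of $w$. Thus $w$ is strictly convex near $\pm x_0$, has local minima at
these points, and is positive away from them. Let $w_-=w_+-w$. Testing
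$(1-\Delta)w+\ell=aw+aw_-$ with $e_0$, we get
\begin{equation}\label{amp}
\beta\int we_0=-a\int w_-e_0 .
\end{equation}
Since $\int we_0\to|\M|$, we have $w_-\not\equiv0$. Define $r>0$ by
$w(\pm x_0)=-k^2r^2/4$; then $r\to0$. The vacuum $H=\{w\le0\}$ consists of two
convex sets, lying between the discs of radii $(1\pm o(1))r$ centered at $\pm x_0$,
and $\nabla w\ne0$ on $\partial H$. We have $\int w_-\sim\pi k^2r^4/4$, so
\eqref{amp} becomes
\begin{equation}\label{beta}
\frac\beta{a_1}|\M|\sim\frac38\pi k^2r^4 .
\end{equation}

\emph{Two inequalities.} We first claim that, for $\beta$ small,
\begin{equation}\label{holes}
\int_He^2\ge\frac52\,\frac\beta{a_1}\int_\M e^2\qquad
\text{for all }e\in E\text{ orthogonal to }\partial_1e_0,\ \partial_2e_0 .
\end{equation}
This space is spanned by $e_0$, by $e_1=\sum\sin(k_j\cdot x)$, and by the plane of
the functions $e_b=\sum b_j\cos(k_j\cdot x)$ with $\sum b_j=0$. The rotation by
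$\pi/3$ has different eigenvalues on these three subspaces. They are therefore
mutually orthogonal both in $L^2(H)$ and in $L^2(\M)$. The functions $e_0$ and
$e_1$ do not vanish at $x_0$, so for them the left-hand side of \eqref{holes} is of
order $r^2\gg\beta$. For $e_b$ we have $e_b(\pm x_0)=0$ and
$|\nabla e_b(\pm x_0)|^2=\frac98k^2|b|^2$. By \eqref{beta},
\[
\int_He_b^2\sim\frac9{16}\pi k^2r^4|b|^2,\qquad
\frac\beta{a_1}\int_\M e_b^2\sim\frac3{16}\pi k^2r^4|b|^2 .
\]
The ratio tends to $3$, which proves \eqref{holes}.

Next, let $B$ be equal to $(1-aG)^{-1}$ on $(\R\oplus E)^\perp$ and to zero on
$\R\oplus E$. The operators $B-1$ are compact and converge in norm, while
$|H|\to0$. Hence $1_HB1_H$ has norm at most $1+o(1)$. For $\beta$ small this gives
\begin{equation}\label{holes2}
\int_Hf^2\le2\int f(1-aG)f\qquad\text{for all }f\perp\R\oplus E .
\end{equation}

\emph{Condition (S).} Given $\psi$, let $\sigma=1_\Omega(\psi-\psi_\Omega)$. Since
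$V=a1_\Omega$,
\[
\cQ(\psi)=\|\psi-aG\sigma\|_{H^1}^2+a\int\sigma(1-aG)\sigma .
\]
Assume that $\sigma$ is orthogonal to $\partial_1e_0$ and $\partial_2e_0$. Write
$\sigma=e+f$ with $e\in E$ and $f\perp\R\oplus E$. On $H$ we have $f=-e$. By
\eqref{holes} and \eqref{holes2},
\[
\int\sigma(1-aG)\sigma=\int f(1-aG)f-\frac\beta{a_1}\int e^2\ge\frac15\int f(1-aG)f .
\]
If $f=0$, then $e=0$ by \eqref{holes}. Thus $\cQ$ is positive definite on a
subspace of codimension at most two. The kernel of $\cQ$ contains the linearly
independent functions $\partial_1\bp$ and $\partial_2\bp$, which span a complement
of this subspace. This proves (S).
\end{proof}

Our last result shows that the restriction on the periods in Theorem \ref{hex}
cannot be removed, for that network or for any other.

\begin{theorem}\label{long}
Let $\gamma>1$ and $\Lambda\ne\{0\}$. Let $\br$ be a steady state with physical
vacuum on $\R^n/\Lambda$ such that $\widetilde\Omega$ is connected. For every
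sufficiently large integer $m$, the state $\br$ is nonlinearly unstable on
$\R^n/m\Lambda$, in the sense of Theorem \ref{inst}.
\end{theorem}

\begin{proof}
Let $H(\psi)=\|\psi\|_{H^1}^2-\int V|\psi|^2$ on $\R^n/\Lambda$, and choose $j$
with $\partial_j\bp\not\equiv0$. By \eqref{trans}, $H(|\partial_j\bp|)=0$. If $H$
were nonnegative, then $f=|\partial_j\bp|$ would solve $f=G(Vf)$ and be positive
everywhere. This is false at a maximum point of $\bp$. Hence $H(\psi_0)<0$ for some
real $\psi_0$.

Choose $\xi\in\R^n$ with $\xi\cdot\Lambda=2\pi\mathbb Z$, and let
$\psi=\psi_0e^{i\xi\cdot x/m}$. For $m\ge2$ this function is defined on
$\R^n/m\Lambda$, where it has zero mean for the weight $V$. The support of $\br$ is
connected there. Hence $\cQ(\mathrm{Re}\,\psi)+\cQ(\mathrm{Im}\,\psi)$ equals the
number of period cells times
\[
H(\psi_0)+\frac{|\xi|^2}{m^2}\|\psi_0\|_{L^2}^2 .
\]
This is negative for large $m$, and Theorem \ref{inst} applies.
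\end{proof}

\begin{rmk}
Theorem \ref{long} applies to the networks of Theorem \ref{hex}. It also applies to
straight cords, that is, to radial aggregates of $\R^{n-1}$ extended by invariance
in the last variable.
\end{rmk}

\begin{thebibliography}{99}\small

\bibitem{Bed} J. Bedrossian, Global minimizers for free energies of subcritical
aggregation equations with degenerate diffusion, Appl. Math. Lett. 24 (2011).

\bibitem{BCR} F. Berthelin, D. Chiron, M. Ribot, Stationary solutions with vacuum
for a one-dimensional chemotaxis model with nonlinear pressure, Commun. Math. Sci.
14 (2016).

\bibitem{CCCY} J. A. Carrillo, S. R. Charles, G.-Q. Chen, D. Yuan, Nonlinear
stability and instability of finite-energy solutions of the compressible
Euler--Riesz equations with general pressure laws, arXiv:2607.26782.

\bibitem{CCWWZ} J. A. Carrillo, X. Chen, Q. Wang, Z. Wang, L. Zhang, Phase
transitions and bump solutions of the Keller--Segel model with volume exclusion,
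SIAM J. Appl. Math. 80 (2020).

\bibitem{CDWZ} J. A. Carrillo, R. Duan, A. Wr\'oblewska-Kami\'nska, J. Zhang,
Asymptotic stability of steady states for the compressible Navier--Stokes--Riesz
system in the presence of vacuum, arXiv:2601.01161.

\bibitem{CWW} Q. Chen, H. Wang, G. Wu, On instability and stability of a
quasi-linear hyperbolic-parabolic model for vasculogenesis, arXiv:2210.09497.

\bibitem{CS} D. Coutand, S. Shkoller, Well-posedness in smooth function spaces for
the moving-boundary three-dimensional compressible Euler equations in physical
vacuum, Arch. Ration. Mech. Anal. 206 (2012).

\bibitem{CHS} T. Crin-Barat, Q. He, L.-Y. Shou, The hyperbolic-parabolic chemotaxis
system for vasculogenesis: global dynamics and relaxation limit toward a
Keller--Segel model, SIAM J. Math. Anal. 55 (2023).

\bibitem{DYY} M. G. Delgadino, X. Yan, Y. Yao, Uniqueness and nonuniqueness of
steady states of aggregation-diffusion equations, Comm. Pure Appl. Math. 75 (2022).

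\bibitem{Deng} Y. Deng, Quantitative stability of aggregation-diffusion under local
attraction, arXiv:2610.07264.

\bibitem{DS} C. Di Russo, A. Sepe, Existence and asymptotic behavior of solutions
to a quasi-linear hyperbolic-parabolic model of vasculogenesis, SIAM J. Math. Anal.
45 (2013), 748--776.

\bibitem{Gamba} A. Gamba et al., Percolation, morphogenesis, and Burgers dynamics
in blood vessels formation, Phys. Rev. Lett. 90 (2003), 118101.

\bibitem{GS} Y. Guo, W. A. Strauss, Instability of periodic BGK equilibria, Comm.
Pure Appl. Math. 48 (1995).

\bibitem{GT} Y. Guo, I. Tice, Linear Rayleigh--Taylor instability for viscous,
compressible fluids, SIAM J. Math. Anal. 42 (2010).

\bibitem{HJ} M. Had\v zi\'c, J. Jang, A class of global solutions to the
Euler--Poisson system, Comm. Math. Phys. 370 (2019).

\bibitem{HHYZ} S. Hertrich, T. Huang, D. Y\'epez, K. Zhao, Stationary solutions
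with vacuum for a hyperbolic-parabolic chemotaxis model in dimension two,
arXiv:2501.10238.

\bibitem{HPWZ} G. Hong, H. Peng, Z.-A. Wang, C. Zhu, Nonlinear stability of phase
transition steady states to a hyperbolic-parabolic system modeling vascular
networks, J. London Math. Soc. 103 (2021).

\bibitem{IT} M. Ifrim, D. Tataru, The compressible Euler equations in a physical
vacuum: a comprehensive Eulerian approach, Ann. Inst. H. Poincar\'e C 41 (2024).

\bibitem{JM} J. Jang, N. Masmoudi, Well-posedness of compressible Euler equations
in a physical vacuum, Comm. Pure Appl. Math. 68 (2015).

\bibitem{KGP} R. Kowalczyk, A. Gamba, L. Preziosi, On the stability of homogeneous
solutions to some aggregation models, Discrete Contin. Dyn. Syst. Ser. B 4 (2004).

\bibitem{Kufner} A. Kufner, Weighted Sobolev Spaces, Wiley, 1985.

\bibitem{LPW} Q. Liu, H. Peng, Z.-A. Wang, Asymptotic stability of diffusion waves
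of a quasi-linear hyperbolic-parabolic model for vasculogenesis, SIAM J. Math.
Anal. 54 (2022), 1313--1346.

\bibitem{LXZ} T. Luo, Z. Xin, H. Zeng, On nonlinear asymptotic stability of the
Lane--Emden solutions for the viscous gaseous star problem, Adv. Math. 291 (2016).

\bibitem{LZ} T. Luo, H. Zeng, Global existence of smooth solutions and convergence
to Barenblatt solutions for the physical vacuum free boundary problem of
compressible Euler equations with damping, Comm. Pure Appl. Math. 69 (2016).

\bibitem{MZ} C. Mascia, K. Zumbrun, Stability of large-amplitude shock profiles of
general relaxation systems, SIAM J. Math. Anal. 37 (2005).

\bibitem{Moser} J. Moser, On the volume elements on a manifold, Trans. Amer. Math.
Soc. 120 (1965).

\bibitem{NRT} R. Natalini, M. Ribot, M. Twarogowska, A well-balanced numerical
scheme for a one dimensional quasilinear hyperbolic model of chemotaxis, Commun.
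Math. Sci. 12 (2014).

\bibitem{Serini} G. Serini et al., Modeling the early stages of vascular network
assembly, EMBO J. 22 (2003).

\bibitem{STV} Y. Sire, S. Terracini, S. Vita, Liouville type theorems and
regularity of solutions to degenerate or singular problems, part I: even solutions,
Comm. Partial Differential Equations 46 (2021).

\bibitem{Zeng} H. Zeng, Global solution to the vacuum free boundary problem with
physical singularity of compressible Euler equations with damping and gravity,
arXiv:2110.14909.

\end{thebibliography}
\end{document}
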